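# The Lie algebra T[−1] exists for degree reasons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts and Willerton proved that the shifted tangent sheaf of a complex manifold is a Lie algebra in the derived category, that it acts on every object, and that its enveloping algebra is the Hochschild cochain complex. We give a short, self-contained proof. An augmented algebra in the derived category whose cohomology sheaves form the exterior algebra of a vector bundle is automatically an enveloping algebra, because negative Ext groups vanish. The only calculation needed to apply this is the Koszul complex in a chart. One further identity shows that the resulting operations are the Atiyah classes, and gives the symplectic case.

## 1. The theorem and its earlier proofs

Let $X$ be a complex manifold of dimension $n$, with structure sheaf $\mathcal O$, tangent sheaf $T$ and cotangent sheaf $\Omega$. Let $D(X)$ be the derived category of complexes of $\mathcal O$-modules with bounded coherent cohomology. This is the setting in which the derived functors of [RW] exist on every complex manifold. For projective $X$ it is the bounded derived category of coherent sheaves.

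Put $Y=X\times X$, with projections $\pi_1,\pi_2$ and diagonal $\Delta$, and let $\mathcal O_\Delta=\mathcal O_Y/I$. Set
$$L=T[-1],\qquad S=\bigoplus_k(\Lambda^kT)[-k],\qquad U=R\pi_{1*}R\mathcal Hom_Y(\mathcal O_\Delta,\mathcal O_\Delta).$$
The extended category $\tilde D(X)$ has the objects of $D(X)$ and morphism spaces $\operatorname{Ext}^*(A,B)$.

**Theorem** (Roberts–Willerton).

1. *$L$ is canonically a Lie algebra in $D(X)$. Every object of $D(X)$ is canonically an $L$-module, and every morphism is a module map.*
2. *There is a Lie homomorphism $\gamma\colon L\to U$ making $U$ the universal enveloping algebra of $L$. The algebra $U$ acts naturally on all objects, extending the action of $L$. The object $S$ is the symmetric algebra of $L$, and symmetrisation is an isomorphism of objects $\mathrm{PBW}\colon S\to U$.*
3. *The action of $L$ on $A$ is the Atiyah class of $A$, and the bracket is the Atiyah class of $L$. The action on a tensor product obeys the Leibniz rule.*
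4. *A holomorphic symplectic form makes $L$ a metric Lie algebra in $\tilde D(X)$. All objects and morphisms of $\tilde D(X)$ are modules and module maps.*

Part 1 is the main theorem of [RW, §6.1], and part 3 says that our operations are theirs. Parts 4 and 2 are their second and third main theorems [RW, §§6.2, 7]. We prove all four parts. Roberts and Willerton then obtain weight systems and a ribbon structure by applying general results of Vassiliev theory to this Lie algebra. We do not revisit those applications.

### Earlier proofs

Kapranov [Ka] discovered the bracket and proved the Lie and module identities for vector bundles. Markarian [Ma] identified the enveloping algebra. Proofs of its universal property were given by Ramadoss [Ra], using polydifferential operators and free Lie algebras, and in [RW], using the Poincaré–Birkhoff–Witt theorem of Hinich and Vaintrob [HV]. There are extensions to Lie pairs [CSX] and to dg Lie algebroids [CCT].

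The shortest direct proof I know is Markarian's. Like [RW], it defines the operations by Atiyah classes and then verifies the identities they must satisfy.

Calaque and Grivaux [CG, §2] argue in the opposite direction. They take an augmented algebra $B$ with a morphism $V\to B$ and make two assumptions:

- (A1) symmetrisation $S(V)\to B$ is an isomorphism;
- (A2) for each $p$, multiplication induces the canonical projection $V^{\otimes p}\to\operatorname{Gr}^pB=S^pV$.

Their "reverse PBW theorem" concludes that $V$ is a Lie algebra with enveloping algebra $B$. They recover the case of the diagonal within their theory of quantized cycles [CG, §5].

### What is new

We follow the direction of [CG]. The new point, Proposition 1, is that neither the morphism nor (A1) and (A2) need to be supplied. These are global data and conditions in the derived category. We replace them by one local condition on cohomology sheaves, which for $U$ is immediate from the Koszul complex.

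Parts 1 and 2 are therefore proved together, without Atiyah classes and without assuming any global Hochschild–Kostant–Rosenberg or PBW theorem.

| Step | In [RW] and [Ma] | Here |
|---|---|---|
| Skew-symmetry | torsion-free connections, or the sheaf $I/I^3$ | holds for any commutator |
| Jacobi identity | Leibniz rule and naturality, or the sheaf $I/I^4$ | holds for any commutator |
| $\gamma$ preserves brackets | calculus of Atiyah classes on $X\times X$ | defines the bracket |
| PBW | local computation of the Atiyah class of $\mathcal O_\Delta$ on a resolution | immediate from the choice of $\gamma$ |
| Universal property | the general construction of enveloping algebras | one short induction |

Three ingredients are borrowed, and all are proved below.

- Step (b) of Proposition 1 is the antisymmetrisation argument of Deligne and Illusie [DI]; see also [AS].
- Step (d) is a shortened form of the induction in [CG].
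- Lemma 3, used only for parts 3 and 4, is a first-order form of [Ma, Lemma 3]. Compare also the lemma of Angéniol and Lejeune-Jalabert in [Ka, 1.2.4].

## 2. Conventions

From now on $\otimes$, $f^*$ and $f_*$ are derived. We use their standard formal properties [Sp], including the projection formula for closed embeddings. In particular,
$$\pi_{1*}\Delta_*A=A,\qquad \Delta_*B\otimes\pi_i^*A=\Delta_*(B\otimes A)\quad(i=1,2).$$
We write $\mathcal H^k$ for cohomology sheaves and $\tau$ for the symmetry of $\otimes$, with its Koszul sign.

The degree argument rests on the vanishing of negative Ext groups, in the following standard form. If $F$ is a sheaf and $\mathcal H^i(C)=0$ for $i<k$, then
$$\mathcal H^k\colon\operatorname{Hom}(F[-k],C)\xrightarrow{\ \sim\ }\operatorname{Hom}(F,\mathcal H^kC).\tag{1}$$

Algebras are associative and unital, with product $m$. For a morphism $f\colon L\to B$ to an algebra, let $f_k\colon L^{\otimes k}\to B$ be $f^{\otimes k}$ followed by multiplication. Thus $f_0$ is the unit. Put
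$$[f,f]=f_2(1-\tau).$$
If $L$ has bracket $b$, then $f$ is a *Lie homomorphism* when $fb=[f,f]$.

We use left modules, while [RW] uses right modules. A left $L$-action $\rho$ corresponds to the right action $-\rho\tau$. The universal property, applied to $-\gamma\colon L\to U^{\mathrm{op}}$, converts $U$-actions compatibly. The overall sign of the Atiyah class is likewise a convention.

## 3. Algebras with exterior cohomology

Let $N$ be a vector bundle, and in this section put $L=N[-1]$. Then $L^{\otimes k}$ is the sheaf $N^{\otimes k}$ in degree $k$, and $\mathfrak S_k$ acts on it by signed permutations. The idempotent $e_k=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}\sigma$ therefore has image $S^kL=(\Lambda^kN)[-k]$, the alternating tensors.

**Proposition 1.** *Let $U$ be any algebra in $D(X)$ with an algebra homomorphism $\varepsilon\colon U\to\mathcal O$. Suppose that $N=\mathcal H^1(U)$ is a vector bundle and that the graded algebra $\mathcal H^*(U)$ is the exterior algebra on $N$. Then:*

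*(a) There is a unique $\gamma\colon L\to U$ with $\varepsilon\gamma=0$ and $\mathcal H^1(\gamma)=\mathrm{id}$.*

*(b) The morphism $\mathrm{PBW}\colon\bigoplus_kS^kL\to U$ with components $\gamma_k|_{S^kL}$ is an isomorphism.*

*(c) There is a unique $b\colon L\otimes L\to L$ with $\gamma b=[\gamma,\gamma]$, and it is a Lie bracket.*

*(d) For every algebra $B$ and Lie homomorphism $f\colon L\to B$, there is a unique algebra homomorphism $g\colon U\to B$ with $g\gamma=f$.*

*Proof.* (a) The unit and $\varepsilon$ split $U$ as $\mathcal O\oplus U_+$. The summand $U_+$ has no cohomology below degree 1, and $\mathcal H^1(U_+)=N$. Apply (1).

(b) The map $\mathcal H^k(\gamma_k)\colon N^{\otimes k}\to\Lambda^kN$ is the exterior product, which is an isomorphism on alternating tensors. So $\mathrm{PBW}$ is an isomorphism on every cohomology sheaf.

(c) By (b), the morphism $[\gamma,\gamma]$ has components
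$$c_k\colon (N\otimes N)[-2]\longrightarrow(\Lambda^kN)[-k].$$
All but $c_1$ vanish:

- For $k>2$, we have $c_k=0$ by (1).
- The map $\mathcal H^2[\gamma,\gamma]$ sends $v\otimes w$ to $v\wedge w+w\wedge v=0$. So $c_2=0$ by (1).
- Finally, $c_0=\varepsilon[\gamma,\gamma]=[\varepsilon\gamma,\varepsilon\gamma]=0$.

Hence $[\gamma,\gamma]=\gamma b$ with $b=c_1$. By (b), $\gamma$ is a split monomorphism. So $b$ is unique, and it inherits skew-symmetry and the Jacobi identity from the commutator of $U$.

(d) By (b), there is exactly one morphism $g\colon U\to B$ with $g\gamma_ke_k=f_ke_k$ for all $k$. Any algebra homomorphism extending $f$ satisfies these equations, which proves uniqueness.

Put $h_k=g\gamma_k-f_k$, so that $h_ke_k=0$. We show by induction that $h_k=0$. For $k\le1$ this holds because $e_k=1$. For $k\ge2$, let $\tau_i$ and $b_i$ denote $\tau$ and $b$ applied to factors $i$ and $i+1$. Both $\gamma$ and $f$ are Lie homomorphisms, so
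$$h_k(1-\tau_i)=h_{k-1}b_i=0.$$
The $\tau_i$ generate $\mathfrak S_k$. Hence $h_k=h_ke_k=0$.

Thus $g$ is unital, $g\gamma=f$, and
$$g\,m(\gamma_j\otimes\gamma_k)=f_{j+k}=m(g\otimes g)(\gamma_j\otimes\gamma_k)$$
for all $j,k$. Since $\mathrm{PBW}\otimes\mathrm{PBW}$ is invertible, $gm=m(g\otimes g)$. ∎

## 4. Proof of parts 1 and 2

Now let $U$ and $L$ be as in the Theorem.

**Lemma 2.** *$U$ is an augmented algebra acting naturally on every object of $D(X)$, and $\mathcal H^*(U)=\Lambda^*T$ as a graded algebra.*

*Proof.* The algebra $\mathcal E=R\mathcal Hom(\mathcal O_\Delta,\mathcal O_\Delta)$ acts on $\mathcal O_\Delta$. It therefore acts on $\mathcal O_\Delta\otimes\pi_2^*A$, naturally in $A$. The functor $\pi_{1*}$ is lax monoidal, being right adjoint to the monoidal functor $\pi_1^*$. So it takes algebras to algebras and modules to modules. Hence $U=\pi_{1*}\mathcal E$ is an algebra, with a natural action $\mu_A$ on
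$$\pi_{1*}(\mathcal O_\Delta\otimes\pi_2^*A)=A.$$
For $A=\mathcal O$, the module axioms say that $\varepsilon=\mu_{\mathcal O}\colon U\to\mathcal O$ is an algebra homomorphism.

Since $\mathcal E$ is supported on the diagonal, $\mathcal H^*(U)$ is the Yoneda algebra $\mathcal Ext^*(\mathcal O_\Delta,\mathcal O_\Delta)$, regarded as a sheaf on $X$. We have $I/I^2=\Delta_*\Omega$, with $df$ the class of $\pi_2^*f-\pi_1^*f$. The sequence $0\to I\to\mathcal O_Y\to\mathcal O_\Delta\to0$ gives
$$\Delta_*T=\mathcal Hom(I,\mathcal O_\Delta)\xrightarrow{\ \sim\ }\mathcal Ext^1(\mathcal O_\Delta,\mathcal O_\Delta).\tag{2}$$

It remains to show that the Yoneda algebra is exterior on its degree-one part. This is a local question. In a chart with coordinates $z_i$, the functions $t_i=\pi_2^*z_i-\pi_1^*z_i$ form a regular sequence generating $I$. So $\mathcal O_\Delta$ is resolved by the Koszul complex
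$$K=\mathcal O_Y\otimes_{\mathbb C}\Lambda(\xi_1,\dots,\xi_n),\qquad \deg\xi_i=-1,\qquad d=\sum t_i\iota_i,$$
where $\iota_i=\partial/\partial\xi_i$. The $\iota_i$ anticommute with one another, hence with $d$. They are therefore anticommuting 1-cocycles of $\mathcal End(K)$.

The target of the quasi-isomorphism $\mathcal End(K)\to\mathcal Hom(K,\mathcal O_\Delta)$ has zero differential. The products $\iota_{i_1}\cdots\iota_{i_k}$ with $i_1<\dots<i_k$ map to an $\mathcal O_\Delta$-basis of it. So the Yoneda algebra is the exterior algebra on the $\iota_i$. In particular $U$ lies in $D(X)$. ∎

Proposition 1 now gives $\gamma$, the Lie bracket $b$, the PBW isomorphism and the universal property. Restricting $\mu_A$ along the Lie homomorphism $\gamma$ makes $A$ an $L$-module, with action
$$\rho_A=\mu_A(\gamma\otimes1)\colon L\otimes A\to A.$$
Naturality of $\mu$ says that every morphism is a module map.

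Finally, apply Proposition 1 to $S$ with its exterior product. The bracket is zero, so by (d) every morphism from $L$ to a commutative algebra extends uniquely to an algebra homomorphism on $S$. Thus $S$ is the symmetric algebra of $L$. **Parts 1 and 2 are proved.**

## 5. Proof of part 3

Let $a\colon\mathcal O_\Delta\to\Delta_*\Omega[1]$ be the class of
$$0\to\Delta_*\Omega\to\mathcal O_Y/I^2\to\mathcal O_\Delta\to0.\tag{3}$$
Regard $L$ as the dual of $\Omega[1]$, so that a section $v$ of $\mathcal H^1(L)=T$ corresponds to $v[1]\colon\Omega[1]\to\mathcal O[1]$. Contracting $a$ with $\pi_1^*L$ gives
$$\alpha\colon\Delta_*L=\pi_1^*L\otimes\mathcal O_\Delta\to\mathcal O_\Delta.$$
The *Atiyah class* of $A$ is by definition
$$\pi_{1*}(\alpha\otimes\pi_2^*A)\colon L\otimes A\to A.$$
This is the definition in [RW, §5.3], with the two factors of $Y$ exchanged.

### The action is the Atiyah class

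By adjunction, a morphism $f\colon V\to U$ corresponds to a morphism $f^\flat\colon\pi_1^*V\otimes\mathcal O_\Delta\to\mathcal O_\Delta$. In these terms the product and action defined in Lemma 2 read
$$\bigl(m(f\otimes g)\bigr)^\flat=f^\flat\circ(\pi_1^*V\otimes g^\flat),\qquad \mu_A(f\otimes1)=\pi_{1*}(f^\flat\otimes\pi_2^*A).\tag{4}$$

Take $f\colon L\to U$ with $f^\flat=\alpha$. Then $\mathcal H^1(f)$ sends $v$ to $v[1]\circ a$, which is the identification (2). Also $\varepsilon f=\pi_{1*}\alpha=0$, because pulling back functions along $\pi_1$ splits the direct image of (3).

By Proposition 1(a), $f=\gamma$. So $\gamma^\flat=\alpha$, and by (4) the action $\rho_A$ is the Atiyah class of $A$.

### One identity

**Lemma 3.** *For every $A\in D(X)$, we have an equality of morphisms $\Delta_*(L\otimes A)\to\Delta_*A$:*
$$\alpha\otimes\pi_2^*A=\alpha\otimes\pi_1^*A+\Delta_*\rho_A.\tag{5}$$

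*Proof.* Represent $A$ by a bounded-above complex of flat $\mathcal O$-modules. Tensoring (3) with $\pi_i^*A$ gives an exact sequence of complexes
$$0\to\Delta_*(\Omega\otimes A)\to E_i\to\Delta_*A\to0$$
with class $a\otimes\pi_i^*A$. The difference of the two classes is represented by the Baer difference, whose middle term is
$$(E_2\times_{\Delta_*A}E_1)\big/\{(w,w):w\in\Delta_*(\Omega\otimes A)\}.$$

Let $u$ be a section of $I$, with class $\bar u$ in $\Delta_*\Omega$. For both values of $i$, multiplication by $u$ sends a section of $E_i$ lying over $s\in A$ to $\bar u\otimes s$. So $I$ kills the Baer difference, which is therefore $\Delta_*$ of an exact sequence of complexes on $X$.

Contracting with $L$, we obtain
$$\alpha\otimes\pi_2^*A-\alpha\otimes\pi_1^*A=\Delta_*\delta$$
for some $\delta\colon L\otimes A\to A$. Applying $\pi_{1*}$ gives $\delta=\rho_A-(\pi_{1*}\alpha)\otimes A=\rho_A$. ∎

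### The Leibniz rule

Tensor (5) with $\pi_2^*B$ and apply $\pi_{1*}$. The result is
$$\rho_{A\otimes B}=(1_A\otimes\rho_B)(\tau\otimes1_B)+\rho_A\otimes1_B.$$

### The bracket is the Atiyah class of $L$

We must show that $b=\rho_L$. For complexes $M,M'$ on $Y$, form the convolution
$$M*M'=\pi_{13*}(\pi_{12}^*M\otimes\pi_{23}^*M'),$$
where $\pi_{ij}\colon X^3\to Y$ are the projections. For $V=\mathcal O$ or $V=L$ there are isomorphisms, natural in $M$,
$$M*\Delta_*V=M\otimes\pi_2^*V,\qquad \Delta_*V*M=\pi_1^*V\otimes M.$$
For the first, write $\pi_{23}^*\Delta_*V=j_*\pi_2^*V$ with $j(x,y)=(x,y,y)$. Then use the projection formula and $\pi_{12}j=\pi_{13}j=\mathrm{id}$. For the second, use $(x,y)\mapsto(x,x,y)$.

When both isomorphisms apply, they give the same identification of $\Delta_*V*\Delta_*W$ with $\Delta_*(V\otimes W)$. Indeed, both are maps of sheaves placed in a single degree, and both send $v\otimes w$ to $v\otimes w$.

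Since convolution is a bifunctor, $(\alpha*1)(1*\alpha)=(1*\alpha)(\alpha*1)$ on $\Delta_*L*\Delta_*L$. Under the identifications above this says
$$\alpha\circ(\pi_1^*L\otimes\alpha)=\alpha\circ(\alpha\otimes\pi_2^*L).$$
By (4), the left side is $\gamma_2^\flat$. By (5), the right side is
$$\alpha\circ(\alpha\otimes\pi_1^*L)+\alpha\circ\Delta_*\rho_L=(\gamma_2\tau)^\flat+(\gamma\rho_L)^\flat.$$
Hence $\gamma\rho_L=[\gamma,\gamma]$, and $\rho_L=b$ by Proposition 1(c). **Part 3 is proved.**

## 6. Proof of part 4

Every shift $\mathcal O[k]$ is a trivial module, since $\rho_{\mathcal O[k]}=(\pi_{1*}\alpha)\otimes\mathcal O[k]=0$. By the Leibniz rule, the action on $B[k]$ is then the shift of the action on $B$. A homogeneous morphism of $\tilde D(X)$ is a morphism $A\to B[k]$ of $D(X)$, so it is a module map by part 1.

A symplectic form $T\otimes T\to\mathcal O$ and its inverse give a pairing and an inverse copairing
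$$\beta\colon L\otimes L\to\mathcal O[-2],\qquad \kappa\colon\mathcal O[-2]\to L\otimes L.$$
They are symmetric, because the form is skew and $\tau$ acts on $L\otimes L$ as minus the flip. They are module maps by part 1. By part 3, the action on $L\otimes L$ is the tensor square of the adjoint action, so $\beta$ and $\kappa$ are invariant.

In $\tilde D(X)$ they are morphisms $L\otimes L\to\mathcal O$ and $\mathcal O\to L\otimes L$, of even degrees $-2$ and $2$. They are the required metric and Casimir element. ∎

## References

[AS] P. Achinger, J. Suh, *Some refinements of the Deligne–Illusie theorem*, arXiv:2003.09857.

[CCT] D. Calaque, A. Căldăraru, J. Tu, *On the Lie algebroid of a derived self-intersection*, Adv. Math. 262 (2014); arXiv:1306.5260.

[CG] D. Calaque, J. Grivaux, *The Ext algebra of a quantized cycle*, J. Éc. polytech. Math. 6 (2019), 31–77; arXiv:1711.09402.

[CSX] Z. Chen, M. Stiénon, P. Xu, *A Hopf algebra associated to a Lie pair*, arXiv:1409.6803.

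[DI] P. Deligne, L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987), 247–270.

[HV] V. Hinich, A. Vaintrob, *Cyclic operads and algebra of chord diagrams*, Selecta Math. 8 (2002), 237–282.

[Ka] M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compositio Math. 115 (1999), 71–113; arXiv:alg-geom/9704009.

[Ma] N. Markarian, *The Atiyah class, Hochschild cohomology and the Riemann–Roch theorem*, J. London Math. Soc. 79 (2009), 129–143; arXiv:math/0610553.

[Ra] A. Ramadoss, *The big Chern classes and the Chern character*, Internat. J. Math. 19 (2008); arXiv:math/0512104.

[RW] J. Roberts, S. Willerton, *On the Rozansky–Witten weight systems*, Algebr. Geom. Topol. 10 (2010), 1455–1519; arXiv:math/0602653.

[Sp] N. Spaltenstein, *Resolutions of unbounded complexes*, Compositio Math. 65 (1988), 121–154.

Section and lemma numbers refer to the arXiv versions.
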